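\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bK{\mathbb{K}}
\newcommand\bD{\mathbf{D}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\fL{\mathfrak{L}}
\newcommand\fg{\mathfrak{g}}
\newcommand\sE{\mathsf{E}}
\newcommand\sP{\mathsf{P}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A sharp H\"ormander condition for filtering problems]
{A sharp H\"ormander condition for filtering problems with
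coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a local H\"ormander type condition under which the
filtering density of a partially observable diffusion is smooth
and is the integral of a smooth kernel against the prior. The
coefficients need only be measurable in time. The condition uses
brackets of vector fields taken at different times, and it accounts
for the drift and for the observation noise. It is necessary and
sufficient for smoothing estimates whose constants grow
polynomially in small time. If the polynomial rate in the condition
is replaced by any superpolynomially small one, the density may be
unbounded. The results are proved for general linear SPDEs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T\in(0,\infty)$ is fixed, and $(\Omega,\cF,P)$ is a
complete probability space carrying a filtration $\{\cF_t\}$ of
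complete $\sigma$-fields and a $d_1$-dimensional Wiener process
$w_t$ relative to it. We study a signal $x_t\in\bR^d$ and an
observation $y_t\in\bR^{d'}$ governed by
\begin{equation}\label{system}
\begin{split}
dx_t&=b(t,x_t,y_t)\,dt+\theta(t,x_t,y_t)\,dw_t,\\
dy_t&=B(t,x_t,y_t)\,dt+\Theta(t,y_t)\,dw_t .
\end{split}
\end{equation}
The coefficients are smooth in $x$, Lipschitz in $y$, and measurable
in $t$, and $\Theta\Theta^*$ is nondegenerate. Let $\pi_t$ be the
conditional distribution of $x_t$ given $y_s$, $s\le t$, and put
$P_0=\pi_0$.

Our goal is to identify the condition responsible for the smoothing
of $\pi_t$. The unobserved part of the noise acts through the columns
$\vartheta^j$ of
$\vartheta=\theta-\theta\Theta^*(\Theta\Theta^*)^{-1}\Theta$.
Switching it off leaves the flow of diffeomorphisms $X_t$ given by
\begin{equation}\label{observer}
dX_t=\big(b-\tfrac12D\vartheta^j\vartheta^j\big)\,dt
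+\theta\Theta^*(\Theta\Theta^*)^{-1}(dy_t-B\,dt),\qquad X_0(z)=z,
\end{equation}
with coefficients evaluated at $(t,X_t,y_t)$. Set
$V^j_s=(DX_s)^{-1}\vartheta^j(s,X_s,y_s)$ and, for a time interval
$J$,
\begin{equation}\label{H}
\cH_n(J,z,\xi)=\sum_{m=1}^n\ \sum_{j_1,\dots,j_m}\int_{J^m}
\big(\xi\cdot[V^{j_1}_{s_1},[V^{j_2}_{s_2},\dots,V^{j_m}_{s_m}]\dots](z)\big)^2
\,ds_1\dots ds_m .
\end{equation}
Our condition at a point $(t,x)$ is that, for some $n\ge1/t$,
\begin{equation}\label{cond}
\cH_n\big((t-\delta,t),X_t^{-1}(x),\xi\big)\ge\delta^n
\qquad\text{for all }0<\delta\le1/n,\ |\xi|=1 .
\end{equation}
We prove the following.

(a) Wherever \eqref{cond} holds locally uniformly, $\pi_t$ has the
density $\int p_t(z,x)\,P_0(dz)$. The kernel is smooth in $(z,x)$,
continuous in $t$, and rapidly decreasing in $z\in\bR^d$
(Theorem \ref{thm filter}).

(b) Condition \eqref{cond} is \emph{equivalent} to smoothing
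estimates over $(t-\delta,t)$ with constants polynomial in $1/\delta$.
It follows already from such an estimate from $L_2$ to $L_\infty$
(Theorem \ref{thm iff}).

(c) If $\delta^n$ in \eqref{cond} is replaced by any function
vanishing to infinite order at zero, then $\pi_t$ need not have a
locally bounded density (Theorem \ref{thm sharp}).

(d) Condition \eqref{cond} can be checked by computing brackets of
the coefficients, including the drift and the observed noise
(Theorem \ref{thm check}).

Smoothness without estimates is not characterized here. It can be
inherited from earlier times, so that \eqref{cond} is not necessary
for it.

Earlier work follows two lines. The first uses the filtering
equation and goes back to Wentzell \cite{We}, Kunita \cite{Ku82}, and
Chaleyat-Maurel and Michel \cite{CM}. The closest results to ours are
those of Krylov \cite{Kr1,Kr2}, who allowed measurable dependence on
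$t$ and constructed smooth kernels. He requires the fields
$\vartheta^j$ alone to generate $\bR^d$ at each single time. To let
the initial point $z$ range over all of $\bR^d$, he also assumes that
$\theta$ vanishes and $B$ is independent of $x$ for large $|x|$. His
bracket condition implies \eqref{cond}, and we do not need the second
assumption. Qiu \cite{Qi} developed an $L_2$-theory under a bracket
condition of the same kind as Krylov's. Pascucci and Pesce \cite{PP}
treat a kinetic model in which the drift is essential, with
measurable time dependence and little smoothness in space.

The second line uses Malliavin calculus. Bismut and Michel \cite{BM}
and Kusuoka and Stroock \cite{KS} admit brackets with the drift and
the observed noise when the coefficients are independent of time.
Recent results of this type for rough and Volterra noises are in
\cite{BCN,CCI}. Cattiaux and Mesnager \cite{CaM} consider coefficients
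H\"older continuous in time, and Bally and Caramellino \cite{BC}
consider general Wiener functionals with brackets of first order.
It is pointed out in \cite{Kr2} that no proof by Malliavin calculus
was available even for coefficients continuous in time.

We combine the two lines. As in \cite{We,Ku82,Kr1}, a random change
of variables removes the stochastic term. We then apply Malliavin
calculus, for fixed $\omega$, to an equation with measurable
coefficients. The main new steps are Lemmas \ref{lem lower} and
\ref{lem thin}. The passage from kernel bounds to local estimates is
the one in \cite{KS2}. Lemma \ref{lem norris} is a pathwise form of a
part of Norris's lemma \cite{No}, and the integration by parts in
Lemma \ref{lem small} is in the spirit of \cite{NP}. The alternative
between spanning brackets and an almost invariant hypersurface has an
analogue, for smooth families of maps, in \cite{CNSW}.

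For a vector field $U$ on $\bR^d$ write $L_U=U^iD_i$ and
$[U,U']=DU'\,U-DU\,U'$. By $\|\cdot\|_l$ we denote the norm in
$H^l=(1-\Delta)^{-l/2}L_2(\bR^d)$. Given vector fields $\sigma^k_t$
and real functions $\nu^k_t$, $k=0,\dots,d_1+d_2$, put
\[
M^k_t=L_{\sigma^k_t}+\nu^k_t,\qquad
\cL_t=\tfrac12\sum_{k=1}^{d_1+d_2}(M_t^k)^2+M^0_t,
\]
and consider
\begin{equation}\label{spde}
du_t=(\cL_tu_t+f_t)\,dt+(M^k_tu_t+g^k_t)\,dw^k_t .
\end{equation}
After regrouping the lower order terms, this is the class of
equations treated in \cite{Kr2}. Repeated indices $k$ and $j$ are
summed over $1,\dots,d_1$ and $1,\dots,d_2$, respectively. The letters
$N,\kappa,c$ stand for positive constants that may change from line
to line.

Section \ref{sec spde} reduces \eqref{spde} to a deterministic
equation. Sections \ref{sec lie} and \ref{sec hypo} contain the main
estimates, and Section \ref{sec check} the bracket criterion. The
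filtering results are derived in Section \ref{sec filter} from the
theorems on fundamental solutions proved in Section \ref{sec fund}.

\section{SPDEs and a H\"ormander type condition}\label{sec spde}

A function on $\Omega\times[0,T]\times\bR^d$ is called
\emph{admissible} if it is predictable, smooth in $x$, and bounded
together with each of its $x$-derivatives.

\begin{assumption}
All $\sigma^k$ and $\nu^k$ are admissible.
\end{assumption}

We use the following result, which is Theorem 2.4 of \cite{Kr2}
(numbers refer to the arXiv version). The independence of $N$ from $s$
is seen from its proof.

\begin{theorem}\label{thm exist}
Let $l\in\bR$ and $s\in[0,T)$. Let $u_s$ be $\cF_s$-measurable and
$H^l$-valued, and let $f,g^k$ be predictable with
$R:=\int_s^T(\|f_t\|_l^2+\sum_k\|g^k_t\|^2_{l+1})\,dt<\infty$ a.s.
Then \eqref{spde} has a unique solution on $[s,T]$ that is a.s.\
square integrable in $H^l$ and continuous in $H^{l-1}$. Moreover,
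\begin{equation}\label{energy}
E\sup_{t\in[s,T]}\|u_t\|_l^2\le NE\|u_s\|_l^2+NE\,R,
\end{equation}
where $N$ is independent of $s$ and of the data.
\end{theorem}

Unless stated otherwise, $f=g^k=0$. If $u_s\in H^l$ for all $l$, the
solution is continuous in every $H^l$, and we call it \emph{smooth}.
By the maximum principle \cite{Kr07}, a smooth solution with
$u_s\ge0$ is nonnegative.

Let $\rho(x)=(1+|x|^2)^{-1/2}$. The function $\rho^lu$ satisfies
\eqref{spde} with the admissible functions
$\nu^k-lL_{\sigma^k}\log\rho$ in place of $\nu^k$. Hence, for $l\ge0$,
\begin{equation}\label{weighted}
E\sup_{t\in[s,T]}\|\rho^lu_t\|_{-l}^2\le NE\|\rho^lu_s\|_{-l}^2 .
\end{equation}

Define $X_t(z)$ and $\gamma_t(z)$ by $X_0(z)=z$, $\gamma_0=1$, and
\begin{equation}\label{flow}
\begin{split}
dX_t&=-\sigma^k_t(X_t)\,dw^k_t
-\big(\sigma^0_t-\tfrac12D\sigma^k_t\sigma^k_t\big)(X_t)\,dt,\\
d\log\gamma_t&=\nu^k_t(X_t)\,dw^k_t
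+\big(\nu^0_t-\tfrac12L_{\sigma^k_t}\nu^k_t\big)(X_t)\,dt .
\end{split}
\end{equation}
We take versions in which the $X_t$ are diffeomorphisms of $\bR^d$,
and $X_t$, $X_t^{-1}$, $\log\gamma_t$ are continuous in $(t,z)$ with all
their $z$-derivatives \cite[Chapter 4]{Ku90}. For a vector field $U_t$
put $\bar U_t=(DX_t)^{-1}U_t(X_t)$; this operation preserves brackets.
Set
\begin{equation}\label{A}
\begin{gathered}
V^j_t=\bar\sigma_t^{\,d_1+j},\qquad
a^j_t=\nu_t^{d_1+j}(X_t)+L_{V^j_t}\log\gamma_t,\\
\cA_t=\tfrac12\sum_j(L_{V^j_t}+a^j_t)^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem reduce}
If $u$ is a smooth solution on $[s,T]$, then a.s.\ the function
$v_t=\gamma_t^{-1}u_t(X_t)$ satisfies
$v_t=v_s+\int_s^t\cA_rv_r\,dr$ on $[s,T]\times\bR^d$.
\end{lemma}

\begin{proof}
Apply the It\^o--Wentzell formula \cite[Section 3.3]{Ku90} to
$u_t(X_t)$. All terms containing $L_{\sigma^k}u$ or $L^2_{\sigma^k}u$
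with $k\le d_1$ cancel. What remains is
\[
\Big[\tfrac12\sum_j(M^{d_1+j})^2u
+\big(\nu^0+\tfrac12\nu^k\nu^k-\tfrac12L_{\sigma^k}\nu^k\big)u\Big](X_t)\,dt
+(\nu^ku)(X_t)\,dw^k_t .
\]
The terms outside the sum over $j$ add up to
$u_t(X_t)\gamma_t^{-1}d\gamma_t$. Dividing by $\gamma_t$ gives the
assertion for each $z$, and continuity gives it for all $z$ at once.
\end{proof}

\begin{definition}
Fix $\omega$ and define $\cH_n$ by \eqref{H} with the fields
\eqref{A}. A set $Q\subset(0,T]\times\bR^d$ is a \emph{H\"ormander set}
if there is one $n$ such that $t\ge1/n$ and \eqref{cond} holds for all
$(t,x)\in Q$. A set $O\subset\bR^d$ is an \emph{initial H\"ormander
set} if, for some $n\ge1/T$ and all $z\in O$,
\begin{equation}\label{cond0}
\cH_n((0,\delta),z,\xi)\ge\delta^n
\qquad\text{for all }0<\delta\le1/n,\ |\xi|=1 .
\end{equation}
\end{definition}

Both \eqref{cond} and \eqref{cond0} become weaker as $n$ increases.

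\section{Two lemmas on Lie brackets}\label{sec lie}

In this section the coefficients are nonrandom. Fix numbers
$A=(A_0,A_1,\dots)$. A \emph{system of class $A$} consists of Borel
vector fields $V^j_s$ and functions $a^j_s$, smooth in space, with
$|D^\alpha V^j_s|+|D^\alpha a^j_s|\le A_{|\alpha|}$. The constants are
uniform over such systems and over the base point $z$.

Let $W$ be a $d_2$-dimensional Wiener process on an auxiliary space,
with probability $\sP$ and expectation $\sE$. Let $Y_{r,s}$ be the flow
of
\[
dY=V^j_s(Y)\,dW^j_s+\tfrac12(DV^j_sV^j_s)(Y)\,ds,
\]
and put $Y_s=Y_{0,s}$. For a vector field $U$ with bounded derivatives
set
\[
Y_{r,s}^*U=(DY_{r,s})^{-1}U(Y_{r,s}),\quad
Q_{r,s}U=\sE\,Y^*_{r,s}U,\quad
\Lambda_sU=\tfrac12[V^j_s,[V^j_s,U]].
\]
The operators $Q_{r,s}$ are bounded in each $C^l_b$. By It\^o's formula,
\[
dY_s^*U=Y_s^*[V^j_s,U]\,dW^j_s+Y_s^*\Lambda_sU\,ds,
\]
and in the same way
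\begin{equation}\label{forward}
Q_{r,s}U=U+\int_r^sQ_{r,\tau}\Lambda_\tau U\,d\tau .
\end{equation}
Given $z$ and $\xi$, write $\langle U\rangle_s=\xi\cdot Y^*_sU(z)$. By
the Markov property, $\langle Q_{r,s}U\rangle_r$ is a martingale in
$r\le s$. Computing its quadratic variation, we obtain
\begin{equation}\label{isometry}
\sE\langle U\rangle_s^2=\sE\langle Q_{r,s}U\rangle_r^2
+\sum_j\int_r^s\sE\big\langle[V^j_\tau,Q_{\tau,s}U]\big\rangle_\tau^2\,d\tau .
\end{equation}

We shall argue with sequences of systems, points, unit vectors and
numbers $\delta=\delta_i\downarrow0$, and we suppress the index $i$.
Fix a free ultrafilter on the positive integers. ``Eventually'' means
for all $i$ in a member of it. A real sequence is \emph{moderate} if it
is eventually at most $\delta^{-M}$ in absolute value for some $M$. It
is \emph{negligible} if it is eventually at most $\delta^M$ in absolute
value for every $M$. A sequence that is not negligible has a moderate
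reciprocal, so moderate sequences modulo negligible ones form a field
$\bK$ (Robinson's field \cite{Ro}).

For a sequence of intervals $J\subset[0,T]$, let $\cV(J)$ be the set of
sequences of vector fields $\int_J\varphi^j_sV^j_s\,ds$, where the
$\varphi^j$ are Borel functions of $s$ with $\sup|\varphi^j|$ moderate.
Their $l$-jets at $z$ form a finite-dimensional $\bK$-linear space
$\cV_l(J)$.

\begin{remark}\label{rem jets}
Let $v^j_s$ be the $l$-jet of $V^j_s$ at $z$. Let $e_1,\dots,e_m$ be
orthonormal eigenvectors of $\int_Jv^j_s\otimes v^j_s\,ds$ corresponding
to those eigenvalues $\lambda_a$ that are not negligible. Since
$e_a=\lambda_a^{-1}\int_J(v^j_s\cdot e_a)v^j_s\,ds$, each $e_a$ is the
jet of some $Z_a\in\cV(J)$. Also,
\[
v^j_s-\sum_a(v_s^j\cdot e_a)e_a
\quad\text{is bounded and has negligible $L_2(J)$-norm.}
\]
In particular, the $e_a$ form a basis of $\cV_l(J)$.
\end{remark}

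\begin{lemma}\label{lem lower}
For every $n$ there is $n'$ such that, if \eqref{cond0} holds at $z$,
then
\begin{equation}\label{lower}
\sum_j\sE\int_0^\delta\langle V^j_s\rangle_s^2\,ds\ge\delta^{n'}
\qquad\text{for }0<\delta\le1/n',\ |\xi|=1.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are sequences for which \eqref{cond0} holds and the
left side of \eqref{lower} is negligible. Call a sequence of Borel
families of vector fields $U_s$, $s\in(0,\delta)$, \emph{null} if each
spatial derivative of $U_s$ is uniformly bounded and
\[
\|U\|^2:=\int_0^\delta\sE\langle U_s\rangle_s^2\,ds
\]
is negligible. The $V^j$ are null. Linear combinations of null families,
with bounded coefficients depending on $s$, are null.

\emph{Step 1. If $U$ is null, then so is $[V^j,U]$.}
Fix $M\ge1$. Split $(0,\delta)$ into at most $N\delta^{-\kappa}$ Borel
cells, $\kappa=\kappa(M)$, on each of which $s$ and the $M$-jet of $U_s$
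at $z$ vary by at most $\delta^M$. Let $r<s$ lie in one cell. By
\eqref{forward} and Taylor's formula, $Q_{r,s}U_s-U_r$ and its first
derivatives are bounded at any point $x$ by $N(\delta^M+|x-z|^M)$.
Since $\sE|Y_r(z)-z|^p\le N_p\delta^{p/2}$, it follows that
\[
e(r):=\sE\big\langle[V^j_r,U_r]\big\rangle_r^2
\le2\sE\big\langle[V^j_r,Q_{r,s}U_s]\big\rangle_r^2+N\delta^M .
\]
Let $\mu(r)$ be the measure of the part of the cell of $r$ lying to the
right of $r$, and put $\lambda=\delta^{M+\kappa}$. The set
$\{\mu<\lambda\}$ meets each cell in measure at most $\lambda$, and
$e\le N$. If $\mu(r)\ge\lambda$, average the last inequality over $s$ in
that part of the cell. Integrating in $r$ and using \eqref{isometry},
we get
\[
\int_0^\delta e(r)\,dr\le2\lambda^{-1}\|U\|^2+N\delta^M .
\]
Since $M$ is arbitrary, the left side is negligible.

\emph{Step 2. If $U$ is null, then $(IU)_r:=\int_r^\delta U_s\,ds$ is
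null and $\xi\cdot(IU)_0(z)$ is negligible.}
Put $(RU)_r=\int_r^\delta Q_{r,s}U_s\,ds$. By \eqref{isometry}, $R$
preserves null families. By Step 1, so does $\Lambda$. Integrating
\eqref{forward}, with $U=U_s$, over $s$ gives $IU=RU-R\Lambda IU$. Hence
\[
IU=\sum_{m<M}(-R\Lambda)^mRU+(-R\Lambda)^MIU .
\]
The sum is null and the last term is bounded by $N_M\delta^M$. Thus
$IU$ is null. The same identity now shows that
\[
\xi\cdot(IU)_0(z)=\int_0^\delta
\sE\big\langle U_s-\Lambda_s(IU)_s\big\rangle_s\,ds
\]
is negligible.

\emph{Step 3. Let $J_1,\dots,J_m\subset(0,\delta)$ be disjoint
intervals, listed from left to right, and let $Z_a\in\cV(J_a)$. Then
$\xi\cdot[Z_1,[Z_2,\dots,Z_m]\dots](z)$ is negligible.}
After multiplying by a power of $\delta$, we may write
$Z_a=\int\varphi^j_aV^j\,ds$ with bounded $\varphi_a^j$ vanishing off
$J_a$. Define $U^m=\varphi^j_mV^j$ and, for $a<m$,
$U^a=\varphi^j_a[V^j,IU^{a+1}]$. These families are null by Steps 1 and
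2. By downward induction, $IU^a$ equals $[Z_a,[\dots,Z_m]\dots]$ to the
left of $J_a$. Apply Step 2 to $U^1$.

\emph{Step 4.} The spaces $\cV_n((0,\delta^b))$, $b=1,2,\dots$, decrease.
Hence they coincide with one space $\cV_*$ for all $b\ge b_0$. For such
$b$, take the fields $Z_a$ of Remark \ref{rem jets} with
$J=(0,\delta^b)$. If $b'$ is large, removing $(0,\delta^{b'})$ from the
integrals defining them changes their jets by $O(\delta)$. The jets
then remain linearly independent over $\bK$, so that
$\cV_n((\delta^{b'},\delta^b))=\cV_*$.

By repeating this we find $n$ disjoint intervals $J$, each with
$\cV_n(J)=\cV_*$. By Step 3, the multilinear forms
$\xi\cdot[Z_1,[\dots,Z_m]\dots](z)$, $m\le n$, which depend only on
$n$-jets, vanish on $\cV_*$. By Remark \ref{rem jets},
$\cH_n((0,\delta^{b_0}),z,\xi)$ is negligible. This contradicts
\eqref{cond0}.
\end{proof}

\begin{lemma}\label{lem thin}
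Suppose that $\cH_n((0,\delta),z,\xi)$ is negligible for every $n$. Then
for every $L\ge1$ there are compact sets $S$ such that eventually
$|S|\le N\delta^L$ and $\sP(Y_\delta(z)\in S)\ge3/4$.
\end{lemma}

\begin{proof}
We may take $z=0$. Let $\fg$ be the Lie algebra of formal vector fields
over $\bK$ generated by the Taylor series of the elements of
$\cV((0,\delta))$. By the Cauchy--Schwarz inequality, $\xi\cdot Z(0)=0$
for all $Z\in\fg$. Choose $E_1,\dots,E_m\in\fg$ whose values at $0$ form
a basis of $\{Z(0):Z\in\fg\}$. Then $m\le d-1$.

Consider the functionals on $\bK[x]$ given by
\begin{equation}\label{functionals}
h\mapsto L_{Z_1}\cdots L_{Z_r}h(0),\qquad Z_a\in\fg,\quad 0\le r\le M .
\end{equation}
Modulo shorter products, such a functional is symmetric and multilinear
in the $Z_a$. It vanishes if $Z_1(0)=0$. By induction on $r$, all these
functionals lie in the span of those defined by
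$L_{E_1}^{\beta_1}\cdots L_{E_m}^{\beta_m}$ with $|\beta|\le M$. This
span has dimension at most $(M+1)^{d-1}$.

Take $M=8Lq$, where we may assume that $L$ is an integer and $q$ is so
large that $\binom{q+d}{d}>(8Lq+1)^{d-1}$. Then some nonzero
$h\in\bK[x]$ of degree at most $q$ is annihilated by all the functionals
\eqref{functionals}. Represent it by real polynomials whose largest
coefficient has modulus one.

Expand $h(Y_\delta(0))$ by iterating It\^o's formula, keeping the
integrals of multiplicity at most $4Lq$. The remainder has second moment
at most $N\delta^{4Lq}$. The integrands that are kept are obtained by
applying to $h$ at most $4Lq$ operators of the form $L_{V^j_s}$ or
$\frac12\sum_jL^2_{V^j_s}$ and evaluating at $0$. By Remark
\ref{rem jets} with $l=M$ and the choice of $h$, they have negligible
$L_2$-norms. Thus eventually $\sE h(Y_\delta(0))^2\le N\delta^{4Lq}$.

Put $S=\{|x|\le1:|h(x)|\le\delta^{Lq}\}$. Chebyshev's inequality gives
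the probability bound. The sublevel estimate for polynomials of degree
$q$ (see \cite{CW}) gives $|S|\le N(\delta^{Lq})^{1/q}$.
\end{proof}

\section{Hypoellipticity}\label{sec hypo}

We keep the setting of Section \ref{sec lie} for three more lemmas. The
Malliavin derivative with respect to $W$ is denoted by $\bD$. We use the
standard estimates in \cite[Chapters 1 and 2]{Nu}, which require no
regularity in time. In particular, $Y_s$, its spatial derivatives,
$(DY_s)^{-1}$, and the kernels of all their Malliavin derivatives have
uniformly bounded moments (with $Y_s(z)$ centered at $z$).

\begin{lemma}\label{lem small}
Let $F$ be a smooth Wiener functional with values in a separable Hilbert
space. Let $\tau\in(0,1)$ and $n\ge1$, and assume that
\[
\|F\|_{L_2}\ge\tau^n,\qquad
\|\bD^mF\|_{L_p}\le A_{m,p}\tau^{m/2}\quad\text{for all }m\ge0,\ p\ge2 .
\]
Put $\mu=3^{-4n-4}$. If $\eps^\mu\le\tau^{2n+2}$, then for every $q\ge1$
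\[
\sP(|F|\le\eps)\le N\eps^\mu+N\tau^q,
\]
where $N$ depends only on $n$, $q$, and the $A_{m,p}$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is small. Put $p=4q$ and $M=4n+4$. If
$\|\bD^{m+1}F\|_{L_p}\ge\tau^{1/4}\|\bD^mF\|_{L_p}$ held for all $m<M$,
we would have $\tau^{2n+1}\le A_{M,p}\tau^{2n+2}$, which is false. Let
$m<M$ be the first index at which it fails, and put $G=\bD^mF$. Then
$\|G\|_{L_p}\ge\tau^{2n+1}$. The Gaussian Poincar\'e inequality gives
\[
\|G-\sE G\|_{L_p}\le N\|\bD G\|_{L_p}\le N\tau^{1/4}\|G\|_{L_p}.
\]
Hence $|\sE G|\ge\frac12\|G\|_{L_p}$, and by Chebyshev's inequality
\begin{equation}\label{top}
\sP(|\bD^mF|\le\tau^{2n+2})\le N\tau^q .
\end{equation}

Now let $G$ be any smooth Hilbert space valued functional, and put
$\psi=(|G|^2+\eta^2)^{-1/2}$. We have
$(\bD G,\bD(\psi G))\ge\eta^2\psi^3|\bD G|^2$. The expectation of the
left side equals $\sE(\bD^*\bD G,\psi G)\le\sE|\bD^*\bD G|$. Therefore
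\[
\sE|\bD G|^2I_{|G|\le\eta}\le
N\eta\big(\|\bD G\|_{L_2}+\|\bD^2G\|_{L_2}\big).
\]
With $\eps_r=\eps^{3^{-r}}$, this yields
\[
\sP\big(|\bD^rF|\le\eps_r,\ |\bD^{r+1}F|>\eps_{r+1}\big)\le N\eps_{r+1}.
\]
Sum over $r<m$ and use \eqref{top}, noting that $\eps_r\le\eps^\mu$ for
$r\le M$.
\end{proof}

Let $C_s=\sum_j\int_0^s(Y_r^*V^j_r)(z)\otimes(Y_r^*V^j_r)(z)\,dr$. The
Malliavin matrix of $Y_s(z)$ is $DY_s\,C_s\,(DY_s)^*$.

\begin{lemma}\label{lem matrix}
If \eqref{cond0} holds at $z$, then for each $p\ge1$ and all
$s\in(0,T]$ we have $\sE(\det C_s)^{-p}\le Ns^{-\kappa}$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi$. Take $n'$ from Lemma \ref{lem lower} and put
$b=4n'+4$. For small $\tau$ let $\tau'=\tau^b$, and define
\[
F(x,\eta)=\big(\eta\cdot Y^*_{\tau',s}V^j_s(x)\big)_{s,j}
\in L_2\big((\tau',\tau);\bR^{d_2}\big).
\]
The function $g(x,\eta)=\sE|F(x,\eta)|^2$ is a quadratic form in $\eta$
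whose coefficients are bounded and Lipschitz in $x$. Let
$\zeta_r=(Y_r(z),(DY_r(z)^*)^{-1}\xi)$. Then $\zeta_{\tau'}$ is
independent of $F$, and
\[
\xi\cdot(C_\tau-C_{\tau'})\xi=|F(\zeta_{\tau'})|^2,\qquad
\|\zeta_r-\zeta_0\|_{L_p}\le N_pr^{1/2}.
\]
By \eqref{lower}, $\sE g(\zeta_{\tau'})\ge\tau^{n'}-N\tau'$. It follows
that $g(x,\eta)\ge\tau^{n'}-N\tau^{n'+1}\ge\tau^{2n'}$ whenever
$|(x,\eta)-\zeta_0|\le(\tau')^{1/4}$. For these $(x,\eta)$, Lemma
\ref{lem small} applies to $F(x,\eta)$ with $n'$ in place of $n$.
Moreover, $\zeta_{\tau'}$ is among them outside an event of probability
at most $N_q\tau^q$.

Fix an integer $m$. Given a small $\eps$, define $\tau_r=\tau_0^{b^r}$,
$r=0,\dots,m$, by requiring that $\tau_m^{2n'+2}=\eps^\mu$. Apply the
above on the disjoint intervals $(\tau_{r+1},\tau_r)$ and condition
successively. We obtain
\[
\sP(\xi\cdot C_{\tau_0}\xi\le\eps^2)
\le N\tau_0^q+(N\eps^\mu+N\tau_0^q)^m .
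\]
Since $\tau_0$ is a fixed positive power of $\eps$, the right side is at
most $N\eps^{m\mu}$ for large $q$. If $\tau_0\le s$, then
$C_s\ge C_{\tau_0}$. If $\tau_0>s$, then $\eps\ge s^{\kappa'}$ with
$\kappa'=\kappa'(m)$. Thus for all $\eps>0$
\[
\sP(\xi\cdot C_s\xi\le\eps^2)\le Ns^{-\kappa}\eps^{m\mu}.
\]
Using an $\eps^2$-net of the unit sphere, we see that, for $\eps<1$, the
least eigenvalue of $C_s$ is at most $\eps$ with probability at most
\[
\sP(\|C_s\|>1/\eps)
+N\eps^{-2d}\sup_\xi\sP(\xi\cdot C_s\xi\le3\eps).
\]
As $m$ is arbitrary and $C_s$ has all moments, the lemma follows.
\end{proof}

Define $\cA_s$ as in \eqref{A}, and put
\[
\Gamma_{r,s}=\exp\Big(\int_r^sa^j_\tau(Y_{r,\tau})\,dW^j_\tau
+\tfrac12\int_r^s(L_{V^j_\tau}a^j_\tau)(Y_{r,\tau})\,d\tau\Big),
\]
\[
\Pi_{r,s}\phi=\sE\,\Gamma_{r,s}\phi(Y_{r,s}),\qquad
\Gamma_s=\Gamma_{0,s},\qquad \Pi_s=\Pi_{0,s}.
\]
By It\^o's formula, $\cA_s$ is the generator of the evolution family
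$\Pi_{r,s}$.

\begin{lemma}\label{lem kernel}
If \eqref{cond0} holds at $z$, then for any $\alpha$ and $l$
\[
|D^\alpha\Pi_s\phi(z)|\le Ns^{-\kappa}\|\phi\|_{-l},
\qquad \phi\in C_0^\infty,\quad s\in(0,T].
\]
If $\phi=0$ in the ball $B_\eps(z)$, the factor $s^{-\kappa}$ can be
dropped, with $N$ depending also on $\eps$.
\end{lemma}

\begin{proof}
Write $\phi=\chi(1-\Delta)^m\psi$, where $\psi=(1-\Delta)^{-m}\phi$ and
$2m>l+d/2$. Then $\sup|\psi|\le N\|\phi\|_{-l}$. Here $\chi=1$ in the
first case. In the second case, $\chi$ is smooth, vanishes in
$B_{\eps/2}(z)$, and equals one off $B_\eps(z)$. By the chain rule,
$D^\alpha\Pi_s\phi(z)$ is a finite sum of terms
$\sE[G_\beta D^\beta\psi(Y_s(z))]$, where every Malliavin--Sobolev norm
of $G_\beta$ is bounded.

Integration by parts on Wiener space \cite[Proposition 2.1.4]{Nu} bounds
such a term by $\sup|\psi|$, times a Malliavin--Sobolev norm of
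$G_\beta$, times a polynomial in the corresponding norms of $\bD Y_s$
and a moment of the inverse determinant of the Malliavin matrix. Lemma
\ref{lem matrix} gives the first assertion. In the second case,
$G_\beta$ and its Malliavin derivatives vanish where
$|Y_s(z)-z|<\eps/2$. Their norms are therefore at most $N_qs^q$ for
every $q$.
\end{proof}

We return to \eqref{spde}.

\begin{theorem}\label{thm hypo}
Let $K$ be compact and let $\zeta\in C_0^\infty$ equal one near $K$. For
any $n,l,\alpha$ there are finite $N(\omega)$ and $\kappa(\omega)$ with
the following property. If $s\in[0,T)$ and $u$ is a smooth solution on
$[s,T]$, then a.s.
\begin{equation}\label{apriori}
|D^\alpha u_t(x)|\le N(t-s)^{-\kappa}\sup_{r\in[s,t]}\|\zeta u_r\|_{-l}
\end{equation}
for all $(t,x)\in(s,T]\times K$ at which $t\ge1/n$ and \eqref{cond}
holds.
\end{theorem}

\begin{proof}
Fix $\omega$. There is $\eps>0$ such that $\zeta=1$ on
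$X_r(B_{3\eps}(z))$ whenever $z\in X_t^{-1}(K)$ and $|r-t|\le\eps$. Cut
off the coefficients \eqref{A} outside a ball containing all these
$B_{3\eps}(z)$. Then the functions $V^j_{t-r},a^j_{t-r}$ of $r$, extended
by zero for $r>t$, form a system of a class $A$ independent of $t$. For
this system, \eqref{cond} is \eqref{cond0} at $z=X_t^{-1}(x)$.

Take $\eta\in C_0^\infty(B_{2\eps}(z))$ equal to one on $B_\eps(z)$, and
put $\tau=\min(\eps,t-s)$. Let $v$ be as in Lemma \ref{lem reduce}.
It\^o's formula for $\Gamma_r\,(\eta v_{t-r})(Y_r)$ gives
\[
\eta v_t=\Pi_\tau(\eta v_{t-\tau})
-\int_0^\tau\Pi_r\big([\cA_{t-r},\eta]v_{t-r}\big)\,dr .
\]
The commutator is a first order operator whose coefficients vanish in
$B_\eps(z)$ and off $B_{2\eps}(z)$. Differentiate at $z$ and apply Lemma
\ref{lem kernel} with $l+1$ in place of $l$. Finally, return to $u$,
using the local invariance of Sobolev spaces under diffeomorphisms and
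smooth multipliers.
\end{proof}

\section{Checking the condition}\label{sec check}

An admissible vector field $U$ is an \emph{It\^o field} if it is
continuous in $t$ and $dU_t=U^0_t\,dt+U^k_t\,dw^k_t$ with admissible
$U^0,\dots,U^{d_1}$. For such a field, the It\^o--Wentzell formula gives
\[
d\bar U_t=\overline{\cD_0U}_t\,dt+\overline{\cD_kU}_t\,dw^k_t,
\]
where
\[
\cD_kU=U^k-[\sigma^k,U],\qquad
\cD_0U=U^0-[\sigma^0,U]-[\sigma^k,U^k]+\tfrac12[\sigma^k,[\sigma^k,U]].
\]
Let $\fL$ be the smallest set of admissible vector fields that contains
the $\sigma^{d_1+j}$ and obeys the following rules.

(i) It is closed under linear combinations with admissible coefficients,
and under brackets with the $\sigma^{d_1+j}$.

(ii) If $U\in\fL$ is an It\^o field, then $\cD_kU\in\fL$ for
$1\le k\le d_1$.

(iii) Let $U\in\fL$ and $U'$ be It\^o fields. If
$\cD_0U-\lambda U'\in\fL$ for an admissible function $\lambda$ with
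$\inf\lambda>0$, then $U'\in\fL$.

No regularity in time is required of the $\sigma^k$ or of $\lambda$.

\begin{theorem}\label{thm check}
Let $\fL_0\subset\fL$ be finite. Then the following is true with
probability one. Suppose that $O$ is open, $K\subset O$ is compact,
$E\subset[0,T]$ is Borel, $c,\kappa>0$, and
\[
\sum_{U\in\fL_0}(\xi\cdot U_s(x))^2\ge c|\xi|^2
\qquad\text{for }(s,x)\in E\times O,\ \xi\in\bR^d .
\]
Let $I$ be the set of $t\in(0,T]$ such that
$|E\cap(t-\delta,t)|\ge\delta^\kappa$ for all $\delta\le c$. Then
$I\times K$ is a H\"ormander set. If $|E\cap(0,\delta)|\ge\delta^\kappa$
for all $\delta\le c$, then $K$ is an initial H\"ormander set.
\end{theorem}

We need a lemma, in which negligibility refers to the lengths $\delta$
of the intervals.

\begin{lemma}\label{lem norris}
Let $U$ be an It\^o field. With probability one, the following holds for
all sequences of intervals $J\subset[0,T]$ of lengths $\delta\to0$, all
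bounded sequences of points $z$, and all sequences of linear functionals
$\ell$, of moderate norm, on jets of a fixed order at $z$. If
$\ell(\bar U_s)$ has negligible $L_2(J)$-norm, then so has
$\ell(\overline{\cD_kU}_s)$ for $k\ge1$, and
\[
\sup_{J'\subset J}\Big|\int_{J'}\ell(\overline{\cD_0U}_s)\,ds\Big|
\]
is negligible, the supremum being over intervals.
\end{lemma}

\begin{proof}
We may restrict the parameter $(z,\ell)$ to a fixed bounded set. Write
$h_s=\ell(\bar U_s)$ and $dh=\alpha\,ds+\beta^k\,dw^k$. Almost surely,
$h,\alpha,\beta$ are bounded and Lipschitz in the parameter. By
Kolmogorov's theorem, $h$ is also uniformly $\frac13$-H\"older in $s$.
Hence the martingales
\[
m_t=h_t-h_0-\int_0^t\alpha\,ds,\qquad
m'_t=h_t^2-h_0^2-\int_0^t(2h\alpha+|\beta|^2)\,ds
\]
are Lipschitz in the parameter and $\frac13$-H\"older in time. Their
quadratic variations are Lipschitz in both.

For either martingale, a fixed parameter, and fixed $s<t$, consider the
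event that the increment on $[s,t]$ is at least $\eps$ in modulus while
that of the quadratic variation is at most $2\eps^3$. Its probability is
at most $2e^{-1/(4\eps)}$. Apply the Borel--Cantelli lemma to nets of
mesh $\eps^4$ in $(s,t,z,\ell)$, with $\eps=1,\frac12,\frac13,\dots$. We
find that a.s., for all small such $\eps$ and all $(s,t,z,\ell)$, an
increment of the quadratic variation of size at most $\eps^3$ forces an
increment of the martingale of size at most $2\eps$. Thus a negligible
increment of the quadratic variation on $J$ implies a negligible
oscillation on $J$.

By H\"older continuity,
\begin{equation}\label{holder}
\parbox{.8\textwidth}{if $\sup_J|h|=\eps$, then $h$ has constant sign
and $|h|\ge\eps/2$ on a subinterval of $J$ of length at least
$c\min(\delta,\eps^3)$.}
\end{equation}
So $\sup_J|h|$ is negligible. Since $dm'=2h\beta^k\,dw^k$, the
oscillation of $m'$ on $J$ is negligible, and therefore so is
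$\int_J|\beta|^2\,ds$. Then the oscillation of $m$ is negligible, and
therefore so is that of $\int\alpha\,ds$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm check}]
The fields in $\fL_0$ are obtained by using the rules finitely many
times. Fix $\omega$ such that Lemma \ref{lem norris} holds for all It\^o
fields involved. Suppose that $I\times K$ is not a H\"ormander set. Then
there are sequences $t\in I$, $x\in K$, $|\xi|=1$, $\delta\to0$ such
that, with $J=(t-\delta,t)$ and $z=X_t^{-1}(x)$, every
$\cH_n(J,z,\xi)$ is negligible.

Consider the functionals
\[
\ell(U)=\xi\cdot[Z_1,[\dots,[Z_m,U]]\dots](z),
\qquad m\ge0,\quad Z_a\in\cV(J).
\]
Call $U$ \emph{tangent} if $\ell(\bar U_s)$ has negligible $L_2(J)$-norm
for every such $\ell$. The $\sigma^{d_1+j}$ are tangent by the
Cauchy--Schwarz inequality. Linear combinations preserve tangency by the
Leibniz rule, and brackets with $\sigma^{d_1+j}$ do so by Remark
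\ref{rem jets}. Rule (ii) preserves it by Lemma \ref{lem norris}.

For rule (iii), we use induction on $m$. By the Leibniz rule and the
induction hypothesis,
\[
\ell(\overline{\cD_0U}_s)-\lambda_s(X_s(z))\,\ell(\bar U'_s)
\]
has negligible $L_2(J)$-norm. By Lemma \ref{lem norris}, the integrals of
$\lambda_s(X_s(z))\ell(\bar U'_s)$ over subintervals of $J$ are uniformly
negligible. Applying \eqref{holder} to $h=\ell(\bar U')$, after
normalizing $\ell$, shows that $\sup_J|h|$ is negligible.

Thus every $U\in\fL_0$ is tangent. But eventually $X_s(z)\in O$ for all
$s\in J$, and so
\[
\sum_{U\in\fL_0}\int_J(\xi\cdot\bar U_s(z))^2\,ds\ge c|E\cap J|
\ge c\delta^\kappa .
\]
This is a contradiction. The last assertion is proved in the same way,
with $J=(0,\delta)$ and $z=x$.
\end{proof}

\section{Applications to filtering problems}\label{sec filter}

\begin{assumption}
The functions $b,\theta,B,\Theta$ are Borel, bounded, and uniformly
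Lipschitz in $(x,y)$. They are smooth in $x$, and each $x$-derivative is
bounded. The matrix $\Theta\Theta^*$ is uniformly positive definite, and
$(x_0,y_0)$ is independent of $w$.
\end{assumption}

These are the standing assumptions of \cite{Kr2}, apart from the bracket
condition. Evaluating all coefficients at $y=y_t$, put
\[
\Psi=(\Theta\Theta^*)^{-1/2},\quad\varsigma=\theta\Theta^*\Psi,\quad
\beta=\Psi B,\quad\bar\beta_t=\int\beta_t\,d\pi_t,
\]
\[
d\bar w_t=\Psi\,dy_t-\bar\beta_t\,dt,\qquad
\mathsf M^k=L_{\varsigma^k}+\beta^k-\bar\beta^k .
\]
The innovation $\bar w$ is a $d'$-dimensional Wiener process relative to
the completed filtration of $y$. By the Fujisaki--Kallianpur--Kunita
theorem \cite{FKK},
\begin{equation}\label{fkk}
d(\pi_t,\phi)=\big(\pi_t,\tfrac12(\theta\theta^*)^{pq}D_{pq}\phi
+L_b\phi\big)\,dt+(\pi_t,\mathsf M^k\phi)\,d\bar w^k_t .
\end{equation}
As in \cite{Kr2}, we regard $\bar\beta$ as a given coefficient. By Lemma
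4.3 and the proof of Theorem 4.2 there, $\pi_t$ has a version that solves
\eqref{fkk} in the sense of Theorem \ref{thm exist} for an $l<-d/2$. That
part of the argument uses no bracket condition.

Since $\theta\theta^*=\varsigma\varsigma^*+\vartheta\vartheta^*$, the
operator in the $dt$-term of \eqref{fkk} equals
\[
\tfrac12\sum_k(\mathsf M^k)^2+\tfrac12\sum_jL^2_{\vartheta^j}
+L_{\tilde b}+\tilde c,
\]
where $\tilde c$ is admissible and
\[
\tilde b=b-\tfrac12D\varsigma^k\varsigma^k
-\tfrac12D\vartheta^j\vartheta^j-\varsigma(\beta-\bar\beta).
\]
Taking adjoints gives \eqref{spde} with $(\bar w,d',d_1)$ in place of
$(w,d_1,d_2)$ and with
\[
\sigma^0=-\tilde b,\qquad\sigma^k=-\varsigma^k,\qquad
\sigma^{d'+j}=-\vartheta^j .
\]
Substitution shows that \eqref{flow} becomes \eqref{observer}. The next
theorem is therefore a special case of Theorems \ref{thm kernel} and
\ref{thm initial}, with $u_0=P_0$.

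\begin{theorem}\label{thm filter}
{\rm(i)} There is a function $p_t(z,x)$ such that the following holds with
probability one. Let $O$ be bounded and open, and let $I\times O$ be a
H\"ormander set. Then $p_t$ is nonnegative and smooth on $\bR^d\times O$
for $t\in I$. The functions $(1+|z|)^mD^\beta_zD^\alpha_xp_t(z,x)$ are
bounded and continuous on $I\times\bR^d\times O$ for all
$m,\alpha,\beta$. For $t\in I$, the measure $\pi_t$ has in $O$ the smooth
density
\[
\pi_t(x)=\int_{\bR^d}p_t(z,x)\,P_0(dz).
\]

{\rm(ii)} Let a bounded open set $O$ be a.s.\ an initial H\"ormander set,
and let $P_0$ be concentrated on a nonrandom compact subset of $O$. Then
a.s.\ the same formula holds for all $t\in(0,T]$ and $x\in\bR^d$, with a
kernel whose $(z,x)$-derivatives are bounded and continuous on
$[s,T]\times\bR^{2d}$ for every $s>0$.
\end{theorem}

\begin{remark}
The H\"ormander assumption of \cite{Kr2} implies that, for each $\omega$,
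finitely many brackets of the $\vartheta^j$ span $\bR^d$ uniformly on
$[S,T]\times B_r$, for $r<R_0$. Theorem \ref{thm check} applies with
$E=[S,T]$, and only rule (i) is needed. It also shows that, for
smoothness at time $t$, spanning is needed only on a set of times that is
polynomially thick to the left of $t$.
\end{remark}

\begin{remark}
Suppose that the coefficients have bounded derivatives of all orders in
$(t,x,y)$. Let $\mathsf G$ be the generator of $(t,x_t,y_t)$. Define vector
fields $A_k=(0,\varsigma^k,(\Psi^{-1})^k)$ in the variables $(t,x,y)$, and
define $A_0$ by
\[
\mathsf G=\tfrac12\sum_kL_{A_k}^2+\tfrac12\sum_jL^2_{\vartheta^j}
+\beta^kL_{A_k}+L_{A_0}.
\]
Then $(t,X_t,y_t)$ solves the Stratonovich equation with differential
$A_0\,dt+A_k\circ(d\bar w^k+\bar\beta^k\,dt)$. For a smooth field
$U(t,x,y)$ having only $x$-components, this gives
\[
\cD_kU=[A_k,U],\qquad
\cD_0U=[A_0,U]+\tfrac12[A_k,[A_k,U]]+\bar\beta^k[A_k,U].
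\]
Hence $\fL$ contains all iterated brackets of the $\vartheta^j$ with
$A_0$, the $A_k$, and the $\vartheta^j$. If these span $\bR^d$ at
$(t,x,y_t)$, $t>0$, then a neighborhood of $(t,x)$ is a H\"ormander set.
This is a local condition of the type used in \cite{BM,CM}.
\end{remark}

\begin{example}
Let $e_1,\dots,e_d$ be the standard basis. Suppose that all columns of
$\theta$ are parallel to $e_1$ and that $|\vartheta|\ge c$. For $i\ge2$,
let $b^i$ be independent of $x^1,\dots,x^{i-2}$ and satisfy
$D_{i-1}b^i\ge c$. Then $e_1\in\fL$, and
$\cD_0e_i+(D_ib^{i+1})e_{i+1}$ is a combination of $e_1,\dots,e_i$. By rule
(iii), all $e_i$ belong to $\fL$. So $[s,T]\times K$ is a H\"ormander set
for every $s>0$ and every compact $K$, although the coefficients are only
measurable in time. Compare \cite{PP} for $d=2$.
\end{example}

\begin{example}
Let $d=2$, $dx_t=\theta(t,x_t)\,dw^1_t$, and $dy_t=B\,dt+dw^2_t$. Let
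$\theta=e_1$ for $t$ in a Borel set $E$, and $\theta=e_2\sin x^1$ otherwise.
There is no drift, and at each time the Lie algebra has rank at most one.
Here $X_t$ is the identity. With $\mu=|J\cap E|$ and $\mu'=|J\setminus E|$,
\[
\cH_2(J,x,\xi)=\mu\xi_1^2+\mu'\xi_2^2(\sin^2x^1+2\mu\cos^2x^1),
\qquad\cH_n\le N_n(\mu\xi_1^2+\mu'\xi_2^2).
\]
Thus \eqref{cond} holds for some $n$ exactly when both $E$ and its
complement meet $(t-\delta,t)$ in measure at least $\delta^\kappa$, for
some $\kappa$ and all small $\delta$.
\end{example}

We now show that the rate in \eqref{cond} cannot be improved. For
definiteness we take $T=2$.

\begin{theorem}\label{thm sharp}
Let $q$ be a bounded positive nondecreasing function on $(0,\infty)$ with
$q(\delta)=o(\delta^m)$ as $\delta\downarrow0$ for every $m$. There is a
system \eqref{system} with $d=2$ such that
\[
\cH_1((T-\delta,T),z,\xi)\ge q(\delta)
\quad\text{for all $z$, all $|\xi|=1$, and all small $\delta$,}
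\]
but $\pi_T$ has no density of class $L_p$, $p>1$, in any neighborhood of
the origin.
\end{theorem}

\begin{proof}
Put $\eta(r)^2=\sup_{r'\le r}q(128r')/r'$. This function is nondecreasing
and vanishes to infinite order at zero. Take a smooth $\psi$ with
$0\le\psi\le1$, $\psi=0$ on $[2,3]$, and $\psi=1$ off $[1,4]$. Define
$a(T-r,x)=\eta(r)\psi(x/\sqrt r)$ for $0<r\le1$, and $a=0$ at other times.
Every $x$-derivative of $a$ is bounded. Consider
\[
dx^1_t=dw^1_t,\qquad dx^2_t=a(t,x^1_t)\,dw^2_t,\qquad dy_t=dw^3_t,
\qquad x_0=0,\ y_0=0 .
\]
Then $X_t$ is the identity and $\pi_T$ is the law of $x_T$.

For fixed $x$ we have $\psi(x/\sqrt r)=1$ unless $r\in[x^2/16,x^2]$. This
interval misses one of $(\delta/2,\delta)$ and $(\delta/128,\delta/64)$.
Therefore
\[
\int_0^\delta a(T-r,x)^2\,dr\ge(\delta/128)\,\eta(\delta/128)^2\ge q(\delta),
\]
which gives the bound on $\cH_1$.

Let $\Omega_m$ be the event that $x^1_{T-r}/\sqrt r\in[2,3]$ for all
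$r\in[4^{-m},1]$. Require in addition that this ratio lie in the middle
third of $[2,3]$ at $r=1,4^{-1},\dots,4^{-m}$. Brownian scaling and the
Markov property then give $P(\Omega_m)\ge c^{m+1}$. On $\Omega_m$ we have
$x^2_{T-4^{-m}}=0$. For large $m$, conditionally on $\Omega_m$, the
inequalities $|x^1_T|\le1/m$ and $|x^2_T|\le\eta(4^{-m})$ hold with
probability at least $1/2$. So $\pi_T$ gives mass at least $c^{m+1}/2$ to
rectangles that shrink to the origin and whose areas decay faster than
any geometric sequence. By H\"older's inequality, this excludes an $L_p$
density.
\end{proof}

\section{Fundamental solutions of SPDEs}\label{sec fund}

Let $h_i$, $i\in\mathbb Z_+^d$, be the orthonormal Hermite functions, so
that $(|x|^2-\Delta)h_i=\lambda_ih_i$ with $\lambda_i=2|i|+d$. For even
$l\ge0$,
\begin{equation}\label{hermite}
\|h_i\|_l\le N\lambda_i^{l/2},\qquad
\|\rho^lh_i\|_{-l}\le N\lambda_i^{-l/2}.
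\end{equation}
The second bound follows by duality from
$\|(|x|^2-\Delta)^{l/2}(\rho^l\phi)\|_0\le N\|\phi\|_l$. We say that a
family of numbers indexed by $i$ \emph{decreases rapidly} if it is
$O(\lambda_i^{-m})$ for every $m$.

\begin{theorem}\label{thm kernel}
There is a function $p_t(z,x)$ with the following properties.

{\rm(i)} Almost surely, for every H\"ormander set $I\times O$ with $O$
bounded and open, $p$ is nonnegative and smooth in $(z,x)$ on
$I\times\bR^d\times O$. All the functions
$(1+|z|)^mD_z^\beta D^\alpha_xp$ are bounded and continuous there.

{\rm(ii)} Let $u$ be the solution with an $\cF_0$-measurable initial value
$u_0\in H^{-l}$, for any $l$. Almost surely, for all such $I\times O$ and
all $t\in I$, we have $u_t(x)=(u_0,p_t(\cdot,x))$ in $O$.
\end{theorem}

\begin{proof}
Let $u^i$ be the smooth solution with initial value $h_i$. By
\eqref{weighted} and \eqref{hermite}, for every even $l$,
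\begin{equation}\label{sum}
E\sum_i\lambda_i^{l-2d}\sup_{t\le T}\|\rho^lu^i_t\|^2_{-l}
\le N\sum_i\lambda_i^{-2d}<\infty .
\end{equation}
Apply Theorem \ref{thm hypo} to all the $u^i$, with all $n,l,\alpha$ and
all closed balls $K$ of integer radius centered at the origin. We find
that a.s., for every bounded H\"ormander set $Q$ and every $\alpha$, the
numbers $\sup_Q|D^\alpha u^i|$ decrease rapidly. Define
\[
p_t(z,x)=\sum_ih_i(z)u^i_t(x)
\]
where the series converges, and $p=0$ elsewhere. Each Schwartz seminorm of
$h_i$ grows polynomially in $\lambda_i$, and each $D^\alpha u^i$ is
continuous in $(t,x)$. This proves (i), except for nonnegativity.

For (ii), we may assume that $l\ge0$ is even and that $\|u_0\|_{-l}$ is
bounded. The solution with initial value
$u_0^{(m)}=\sum_{|i|\le m}(u_0,h_i)h_i$ is $\sum_{|i|\le m}(u_0,h_i)u^i$.
By \eqref{hermite}, $\|\rho^{l'}(u_0-u_0^{(m)})\|_{-l'}\to0$ uniformly in
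$\omega$ for even $l'>l+2d$. By \eqref{weighted}, a subsequence of these
solutions converges to $u$ a.s., as generalized functions and for all $t$.
On $I\times O$ they converge uniformly to $(u_0,p_t(\cdot,x))$. This proves
(ii). Finally, (ii) and the maximum principle, applied to a countable dense
set of nonnegative test functions, give $p\ge0$.
\end{proof}

\begin{theorem}\label{thm initial}
Let a bounded open set $O$ be a.s.\ an initial H\"ormander set, and let
$\chi\in C_0^\infty(O)$. There is a function $q_t(z,x)$, a.s.\ smooth in
$(z,x)$, whose $(z,x)$-derivatives are bounded and continuous on
$[s,T]\times\bR^{2d}$ for all $s>0$, with the following property. For any
$l$ and any $\cF_0$-measurable $u_0\in H^{-l}$, the solution with initial
value $\chi u_0$ equals $(u_0,q_t(\cdot,x))$ on $(0,T]\times\bR^d$ a.s.
\end{theorem}

\begin{proof}
Let $u^i$ now be the solution with initial value $\chi h_i$. It suffices to
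show that a.s.\ $\sup_{t\ge s}\|u^i_t\|_l$ decreases rapidly for all $s>0$
and $l$. Indeed, one then puts $q=\sum_ih_i(z)u^i_t(x)$ and argues as in
the previous proof.

Take $\zeta\in C_0^\infty$ equal to one near $\bar O$. Multiply all
$\sigma^k,\nu^k$ by a function in $C_0^\infty$ equal to one near
$\supp\zeta$. Let $\tilde u^i$ solve the modified equation with initial
value $\chi h_i$, and let $\tilde v^i$ be its transform from Lemma
\ref{lem reduce}. Near $\bar O$ the two flows coincide for a positive time.
Hence $O$ is an initial H\"ormander set for the modified equation as well.

Fix $\omega$. The modified coefficients \eqref{A} and the functions
$\tilde v^i_t$ have compact support. The adjoint $\cA_t^*$ has the same form
as $\cA_t$, with $\operatorname{div}V^j-a^j$ in place of $a^j$. Let
$\Pi_{r,t}$ correspond to $\cA^*$, without time reversal. Since
$\partial_r\Pi_{r,t}\phi=-\cA_r^*\Pi_{r,t}\phi$, the pairing
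$(\tilde v^i_r,\Pi_{r,t}\phi)$ is independent of $r$. By \eqref{hermite}
and Lemma \ref{lem kernel}, for even $l$,
\[
|(\tilde v^i_t,\phi)|=|(h_i,\chi\Pi_t\phi)|
\le N\lambda_i^{-l/2}t^{-\kappa}\|\phi\|_{-l}.
\]
The factor $t^{-\kappa}$ can be dropped if $\phi$ vanishes in a fixed
neighborhood of $\bar O$. For small $t$, the set $X_t^{-1}(\supp D\zeta)$
stays away from $\bar O$. Consequently, the numbers
\[
\sup_{t\ge s}\|\tilde u^i_t\|_l,\qquad
\sup_{t\le T}\ \sup_{\supp D\zeta}|D^\alpha\tilde u^i_t|
\]
decrease rapidly for all $s>0$, $l$, and $\alpha$.

The difference $u^i-\zeta\tilde u^i$ solves \eqref{spde} with zero initial
value and with $f^i=[\cL,\zeta]\tilde u^i$ and
$g^{ik}=[M^k,\zeta]\tilde u^i$. By the above, for any $m$ and $l$, the
adapted process
\[
\sum_i\lambda_i^m\int_0^t\Big(\|f^i_r\|_l^2
+\sum_k\|g^{ik}_r\|^2_{l+1}\Big)\,dr
\]
is a.s.\ finite and continuous. Stop it when it reaches a given level, apply
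\eqref{energy}, and let the level tend to infinity. This gives
$\sum_i\lambda_i^m\sup_t\|u^i_t-\zeta\tilde u^i_t\|_l^2<\infty$ a.s., which
completes the proof.
\end{proof}

It remains to prove that the condition is necessary. Fix a countable set
$\Phi\subset C_0^\infty$ such that, whenever a compact set $S$ lies in an
open set $O$, some $\phi\in\Phi$ satisfies $I_S\le\phi\le I_O$. Countability
is needed only because each solution is defined up to a null set. Fix
$t\in(0,T]$. For $\delta\in\Delta:=\{t,t/2,t/3,\dots\}$, let
$u^{\delta,\phi}$ be the solution that equals $\phi$ at time $t-\delta$.

\begin{theorem}\label{thm iff}
With probability one, the following statements are equivalent for every
bounded set $K\subset\bR^d$.

{\rm(a)} $\{t\}\times K$ is a H\"ormander set.

{\rm(b)} For all $\alpha$ and $l$ there are $N,\kappa$ such that
\[
\sup_K|D^\alpha u^{\delta,\phi}_t|\le N\delta^{-\kappa}\|\phi\|_{-l}
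\qquad\text{for all }\delta\in\Delta,\ \phi\in\Phi .
\]

{\rm(c)} The estimate in {\rm(b)} holds for $\alpha=0$ and $l=0$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The bound \eqref{sum} holds for the solutions
$u^{\delta,h_i}$, uniformly in $\delta$. Multiply it by $\delta^2$ and sum
over $\delta\in\Delta$. We see that a.s., for every even $l'$,
\[
\sup_r\|\rho^{l'}u^{\delta,h_i}_r\|_{-l'}
\le N\delta^{-1}\lambda_i^{d-l'/2}
\]
for all $i$ and $\delta$. By Theorem \ref{thm hypo},
$\sup_K|D^\alpha u_t^{\delta,h_i}|\le N\delta^{-\kappa}\lambda_i^{d-l'/2}$.
The Hermite series of $\phi$ converges in every Sobolev space. So, by
\eqref{energy}, $u^{\delta,\phi}=\sum_i(\phi,h_i)u^{\delta,h_i}$, with
uniform convergence of each derivative a.s.\ along a subsequence. We may
assume that $l\ge0$ is even. Then
$|(\phi,h_i)|\le N\lambda_i^{l/2}\|\phi\|_{-l}$, and it suffices to take
$l'>l+4d$.

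The implication (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Fix $\omega$ such that all the $u^{\delta,\phi}$ are
nonnegative and satisfy the conclusion of Lemma \ref{lem reduce}. Suppose
that (a) fails. Then there are $x_i\in K$, unit vectors $\xi_i$, and
$\delta_i\le1/i$ such that, with $z_i=X_t^{-1}(x_i)$,
\[
\cH_i((t-\delta_i,t),z_i,\xi_i)<\delta_i^i .
\]
Decreasing $\delta_i$ by a factor of at most two, we may assume that
$\delta_i\in\Delta$. Every $\cH_n$ remains negligible.

Reverse time as in the proof of Theorem \ref{thm hypo}, and cut off the
coefficients outside a ball containing all $B_2(z_i)$. Let $\kappa$ be the
exponent in (c), and take the sets $S$ of Lemma \ref{lem thin} with
$L>2\kappa$. Choose $\phi\in\Phi$ with $\phi=1$ on $X_{t-\delta}(S)$ and
$\|\phi\|_0^2\le N\delta^L$. Let $v\ge0$ be the transform of
$u^{\delta,\phi}$. Then $v_{t-\delta}\ge c$ on $S$, with $c$ independent of
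$i$.

Let $\tau$ be the minimum of $\delta$ and the exit time of $Y_r(z)$ from
$B_1(z)$. By It\^o's formula and the nonnegativity of $v$,
\[
v_t(z)=\sE\,\Gamma_\tau v_{t-\tau}(Y_\tau)
\ge\tfrac c2\,\sP\big(\tau=\delta,\ \Gamma_\delta\ge\tfrac12,\
Y_\delta\in S\big).
\]
Since $\delta\to0$, the last probability is eventually at least $1/2$. Hence
$u_t^{\delta,\phi}(x)$ is eventually bounded away from zero. On the other
hand, (c) gives $u_t^{\delta,\phi}(x)\le N\delta^{L/2-\kappa}\to0$. This
contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} V. Bally and L. Caramellino, \emph{Regularity of Wiener
functionals under a H\"ormander type condition of order one},
arXiv:1307.3942.

\bibitem{BM} J.-M. Bismut and D. Michel, \emph{Diffusions conditionnelles,
I, II}, J. Funct. Anal. 44 (1981), 174--211; 45 (1982), 274--292.

\bibitem{BCN} F. Bugini, M. Coghi, and T. Nilssen, \emph{Malliavin calculus
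for rough stochastic differential equations}, arXiv:2402.12056.

\bibitem{CW} A. Carbery and J. Wright, \emph{Distributional and $L^q$ norm
inequalities for polynomials over convex bodies in $\bR^n$}, Math. Res.
Lett. 8 (2001), 233--248.

\bibitem{CCI} T. Cass, D. Crisan, and A. Iannucci, \emph{Nonlinear
stochastic filtering with Volterra Gaussian noises}, arXiv:2506.09637.

\bibitem{CaM} P. Cattiaux and L. Mesnager, \emph{Hypoelliptic
non-homogeneous diffusions}, Probab. Theory Related Fields 123 (2002),
453--483.

\bibitem{CM} M. Chaleyat-Maurel and D. Michel, \emph{Hypoellipticity
theorems and conditional laws}, Z. Wahrsch. Verw. Gebiete 65 (1984),
573--597.

\bibitem{CNSW} M. Christ, A. Nagel, E. M. Stein, and S. Wainger,
\emph{Singular and maximal Radon transforms: analysis and geometry}, Ann.
of Math. 150 (1999), 489--577.

\bibitem{FKK} M. Fujisaki, G. Kallianpur, and H. Kunita, \emph{Stochastic
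differential equations for the non linear filtering problem}, Osaka J.
Math. 9 (1972), 19--40.

\bibitem{Kr07} N. V. Krylov, \emph{Maximum principle for SPDEs and its
applications}, in Stochastic Differential Equations: Theory and
Applications, World Scientific, 2007, 311--338.

\bibitem{Kr1} N. V. Krylov, \emph{H\"ormander's theorem for stochastic
partial differential equations}, St. Petersburg Math. J. 27 (2016);
arXiv:1309.5543.

\bibitem{Kr2} N. V. Krylov, \emph{Hypoellipticity for filtering problems of
partially observable diffusion processes}, Probab. Theory Related Fields
161 (2015); arXiv:1309.5545.

\bibitem{Ku82} H. Kunita, \emph{Stochastic partial differential equations
connected with non-linear filtering}, Lecture Notes in Math. 972, Springer,
1982, 100--169.

\bibitem{Ku90} H. Kunita, \emph{Stochastic flows and stochastic differential
equations}, Cambridge University Press, 1990.

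\bibitem{KS} S. Kusuoka and D. Stroock, \emph{The partial Malliavin calculus
and its application to non-linear filtering}, Stochastics 12 (1984),
83--142.

\bibitem{KS2} S. Kusuoka and D. Stroock, \emph{Applications of the Malliavin
calculus, II}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1--76.

\bibitem{No} J. Norris, \emph{Simplified Malliavin calculus}, Lecture Notes
in Math. 1204, Springer, 1986, 101--130.

\bibitem{NP} I. Nourdin and G. Poly, \emph{Convergence in total variation on
Wiener chaos}, Stochastic Process. Appl. 123 (2013), 651--674.

\bibitem{Nu} D. Nualart, \emph{The Malliavin calculus and related topics},
2nd ed., Springer, 2006.

\bibitem{PP} A. Pascucci and A. Pesce, \emph{Backward and forward filtering
under the weak H\"ormander condition}, arXiv:2006.13325.

\bibitem{Qi} J. Qiu, \emph{$L^2$-theory of linear degenerate SPDEs and $L^p$
$(p>0)$ estimates for the uniform norm of weak solutions},
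arXiv:1503.06162.

\bibitem{Ro} A. Robinson, \emph{Function theory on some nonarchimedean
fields}, Amer. Math. Monthly 80 (1973), 87--109.

\bibitem{We} A. D. Wentzell, \emph{On equations of the theory of conditional
Markov processes}, Theory Probab. Appl. 10 (1965), 357--361.

\end{thebibliography}

\end{document}
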